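\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Time and Locality: How Fast the Block Universe Can Crystallize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis and Rothman proposed that the past becomes definite unevenly: isolated patches stay open for a time, and an evolving classical block is recovered on large scales. We turn this proposal into a law and find its limits. For every local quantum dynamics on a light-cone lattice in $d$ space dimensions, we construct a process that eliminates possible histories using only data in the past light cone, eventually fixes every outcome, and reproduces the Born rule exactly for all choices of measurement. In a spacetime cube of side $L$ and age $T$, viewed after a delay $t\ge 2L$, the mean number of bits still open is at most of order $L^dT/(T+t)$. The bound of order $L^d$ holds with certainty at every age, although the cube contains $L^{d+1}$ events. No process of this kind can do better in general, up to a constant factor. The patches, however, cannot always be isolated: in three space dimensions a dynamics of bounded duration forces arbitrarily large connected clusters to remain open after any delay.

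\vspace*{4mm}
\noindent Keywords: Block universe, delayed choice, local causality, area law.
\end{abstract}

\section{The Nature of the Past: How much remains open}\label{sec1}

In the block universe of relativity theory, an event has its outcome once and for all, and there is no moment at which the outcome is acquired. The Evolving Block Universe (EBU) \cite{Ell06} takes the opposite view. Outcomes become definite as time passes, and they do so point by point, with no fundamental surface of simultaneity.

Ellis and Rothman \cite{ER} argued that delayed choice experiments call for a refinement, which they named the Crystallizing Block Universe (CBU). Their proposal makes two claims: that isolated patches of the past stay indefinite and are resolved later, and that these patches are invisible on large scales, where the EBU is recovered. They supported it by experiments and by analogy, and left the dynamical law for later work. It therefore remained to be seen whether a pointwise law of this kind can agree with quantum theory, how much of the past it must leave open, and for how long.

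Here we answer these questions for quantum dynamics on a lattice. We take ``pointwise'' strictly: what has been decided at an event may depend only on choices made in its past light cone. Let $S$ be the logarithm of the number of histories of a spacetime cube that are still possible after a delay $t$. Suppose the cube has side $L$ and lies a time $T$ after the initial surface, and that each link of the lattice carries a system of dimension $q\geq4$. We show that, for $t\ge2(L-1)$, the best bound that can be guaranteed is
\begin{equation}\label{law}
 \E S\ \asymp\ L^d\,\log q\ \frac{T}{T+t},
\end{equation}
with constants depending only on the space dimension $d$. Theorem \ref{thm1} attains this for every dynamics, with a single process that works for all $L$, $T$ and $t$. Theorem \ref{thm2} shows that it cannot be improved. This proves the second claim of \cite{ER} in a sharp form. Theorem \ref{thm3} corrects the first: in three dimensions, a local law cannot always keep the open patches isolated.

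We first describe the setting and the experiment that forces a delay. We then review earlier proposals, give the construction, and establish its limits.

\section{Taking locality seriously: The setting}\label{sec2}

\subsection{Quantum features}

Let $d\ge1$ and $n=d+1$. We use the light-cone lattice, on which a \emph{dynamics} is specified as follows.

\begin{itemize}
\item The \emph{events} are the points $u\in\Z^n$ whose \emph{age} $|u|=u_1+\dots+u_n$ is non-negative. They form the spacetime $\M$. The causal order is $u\le p$ if $u_i\le p_i$ for all $i$, and $J(p)=\{u\in\M:u\le p\}$ is the causal past of $p$, a finite set. With $\one=(1,\dots,1)$, the events $u+t\one$ trace a world line at rest.

\item Each link $u\to u+e_i$, where $e_i$ is a coordinate vector, carries a quantum system of dimension $q$.

\item Each event has a freely chosen \emph{setting} $x_u$ and an \emph{outcome} $a_u$, both taken from finite sets. The setting selects an \emph{instrument} from the incoming to the outgoing links. This is a family of completely positive maps, one for each outcome, whose sum preserves the trace.

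\item Events of age zero have no incoming links, so they prepare states independently of one another.
\end{itemize}

A \emph{history} of a region is an assignment of outcomes to its events. Composing the maps in $J(p)$ and taking the trace gives the Born probability $P_x(h)$ of each history $h$ of $J(p)$. These probabilities are consistent as $p$ varies, and define a law $P_x$ for histories of $\M$.

The framework includes unitary gates, noise, and sharp or unsharp collapses. An agent who acts on an earlier outcome is part of the dynamics, the outcome being sent to the agent along links.

\subsection{Indeterminate to determinate}

By a \emph{CBU} for a given dynamics we mean a random variable $\lambda$, whose law does not depend on the settings, together with a non-empty set $\Omega_p(\lambda,x)$ of histories of $J(p)$ for each event $p$, measurable in $\lambda$. These are the pasts \emph{still possible at $p$}. An event $u\le p$ is \emph{settled at $p$} if all members of $\Omega_p$ agree at $u$. We require:

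\begin{itemize}
\item[(C1)] \emph{Locality.} $\Omega_p$ depends on $x$ only through the settings in $J(p)$.
\item[(C2)] \emph{Irreversibility.} If $p\le p'$, each member of $\Omega_{p'}$ restricts to a member of $\Omega_p$.
\item[(C3)] \emph{Born rule.} For every $x$ there is a history $a(\lambda,x)$ with law $P_x$ whose restriction to $J(p)$ almost surely lies in $\Omega_p$, for every $p$.
\item[(C4)] \emph{Completion.} Almost surely, every event is settled at some $p$.
\end{itemize}

The \emph{delay} $D(u)$ is the least integer $t\ge0$ for which $u$ is settled at $u+t\one$. A \emph{cube} of side $L$ is a set $R=r-\{0,\dots,L-1\}^n\subset\M$, and its age is that of its top corner $r$. Its \emph{open information} after a delay $t$ is
\begin{equation}
 S(R,t)=\log_2\#\{h|_R:\ h\in\Omega_{r+t\one}\}.
\end{equation}

\emph{In summary}: possibilities are discarded locally and never return, and the history that survives obeys quantum statistics. The local EBU is the special case in which every delay vanishes.

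\section{Delayed choice relays: Why the past must wait}\label{sec3}

Bell's theorem \cite{Bell} already excludes vanishing delays. To measure the delay we need a longer version of a Bell experiment. Everything in this section is known; the relay is essentially that of Bravyi, Gosset, K\"onig and Tomamichel \cite{BGKT}.

\subsection{The magic square}

A \emph{register} is a pair of qubits. Let $M_{ij}$ be the observables in the Mermin--Peres square \cite{Mer,Per},
\[
\begin{array}{ccc}
X\otimes I& I\otimes X& X\otimes X\\
I\otimes Z& Z\otimes I& Z\otimes Z\\
X\otimes Z& Z\otimes X& Y\otimes Y .
\end{array}
\]
The entries in any row or column commute. Their product is $+1$, except in the third column, where it is $-1$. For $g\in G=\F_2^4$ put $\sigma_g=X^{g_1}Z^{g_2}\otimes X^{g_3}Z^{g_4}$. These matrices are real and orthogonal, and $\sigma_g\sigma_{g'}=\pm\sigma_{g+g'}$. We have $M_{ij}=\pm\sigma_{g_{ij}}$, where the $g_{ij}$ sum to zero along every row and column. We record an eigenvalue $(-1)^b$ as the bit $b$, and add bits modulo 2.

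In the associated game one player receives a random row $i$ and returns bits $\alpha(1),\alpha(2),\alpha(3)$ with sum 0. The other receives an independent random column $j$ and returns bits $\beta(1),\beta(2),\beta(3)$ with sum 1 if $j=3$ and 0 otherwise. They win if $\alpha(j)=\beta(i)$. A deterministic strategy loses for at least one of the nine pairs $(i,j)$, since otherwise it would fill a table whose total is both even and odd. By Raz's parallel repetition theorem \cite{Raz}, there is then a constant $\gamma>0$ such that classical players who cannot communicate win all of $N$ independent games with probability at most $2^{-\gamma N}$, for every $N\ge1$.

\subsection{Entanglement swapping}

A \emph{relay} consists of stations $0,\dots,m$, with $m\ge1$. Neighbouring stations share two registers in the state $\frac12\sum_{c=1}^4|c\rangle|c\rangle$, which is fixed by every $\sigma_g\otimes\sigma_g$. Station $0$ measures row $i$ and obtains $\alpha$. Station $m$ measures column $j$ and obtains $\beta$. Each station $\ell$ in between measures the commuting observables $\sigma_g\otimes\sigma_g$ on its two registers, and obtains a linear function $b_\ell:G\to\F_2$. Any \emph{answer} attributed to a station is understood to have the parity or linearity just described.

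\begin{lemma}\label{relay}
The quantum outcomes satisfy, with certainty,
\begin{equation}\label{win}
 \alpha(j)+\beta(i)+\sum_{\ell=1}^{m-1}b_\ell(g_{ij})=0 .
\end{equation}
Suppose instead that the answers of the stations $\ell\le m/2$ are functions of $i$, and those of the others are functions of $j$. Then (\ref{win}) fails for some pair $(i,j)$. For $N$ relays with independent random questions, if the first halves know only the rows and the second halves only the columns, then (\ref{win}) holds in all of them with probability at most $2^{-\gamma N}$, even with shared randomness.
\end{lemma}

\begin{proof}
The state is fixed by the product of $M_{ij}\otimes M_{ij}$ over all the shared pairs. Regrouped by stations, this is the product of the observables whose values occur in (\ref{win}). For the remaining statements put
\[
 \alpha'(j')=\alpha(j')+\sum_{0<\ell\le m/2}b_\ell(g_{ij'}),\qquad
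 \beta'(i')=\beta(i')+\sum_{m/2<\ell<m}b_\ell(g_{i'j}).
\]
These have the parities of $\alpha$ and $\beta$, because the $g_{ij}$ sum to zero along rows and columns. They define a classical strategy for the game, and (\ref{win}) is its winning condition $\alpha'(j)=\beta'(i)$.
\end{proof}

\section{Fixing the past: Earlier proposals}\label{sec4}

\subsection{Growing blocks and collapse models}

The EBU and CBU have been developed further in \cite{EG,Can}, and related pictures with delayed resolution appear in \cite{Sto,Str}. Del Santo and Gisin \cite{DG} have argued that determinacy is relative to the event from which it is judged, an idea that our sets $\Omega_p$ also express.

Several explicit theories meet some of our conditions. The lattice models of Samols \cite{Sam} and of Dowker and Henson \cite{DH} fix each outcome at once, with probabilities that can depend on spacelike separated events; they give up (C1). Kent's causal quantum theory \cite{Kent05} is local but departs from the Born rule, and his later proposal \cite{Kent14} uses a condition in the asymptotic future. The local description of Deutsch and Hayden \cite{DeH} retains all outcomes, and so gives up (C4).

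\subsection{Classical simulation at finite range}

Barrett et al.\ \cite{Bar} showed that classical communication over a bounded distance cannot reproduce all measurements on graph states. Bravyi et al.\ \cite{BGKT} used the magic square relay to separate shallow quantum and classical circuits, and made the separation robust against random noise in three dimensions by an encoding based on \cite{RBH}. In our language, such arguments show that \emph{some} event must wait a long time. They do not say how little waiting is enough.

In the other direction, Spinka \cite{Spi} proved that invariant finitely dependent random fields on amenable transitive graphs can be generated from independent randomness within a finite random radius. He samples on a nested sequence of finite regions, and for 1-dependent processes on $\Z$ the radius exceeds $t$ with probability at most $8/t$. His setting has no free choices, and it requires a bounded range of dependence. In a quantum spacetime that range grows with age.

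\subsection{Overall}

We borrow from these works as follows. The freezing step of \S\ref{freeze} adapts Spinka's nested sampling. The single-event case of Theorem \ref{thm2} is a counting version of the relay argument, and the experiment in Theorem \ref{thm3} is an encoded relay in the manner of \cite{RBH,BGKT,Bolt}. We also use the known fact that a measurement on a system of dimension $\Delta$ is a mixture of measurements with at most $\Delta^2$ outcomes \cite{DLP}.

The main new step is to apply this last fact recursively, on all scales of spacetime. It gives an area law for the open past that does not deteriorate with age. To our knowledge that area law, the matching bounds (\ref{law}), and the obstruction to isolated patches have not been obtained before.

\section{A Local Law of Crystallization}\label{sec5}

\begin{theorem}\label{thm1}
Every dynamics has a CBU with the following properties, for every choice of settings.
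\begin{itemize}
\item[(a)] For every cube $R$ of side $L$ and every $t\ge2(L-1)$, with certainty,
\[
 S(R,t)\le\kappa_d\,L^d\log_2q,\qquad \kappa_d=2^{2n+1}n^2(n+1)(n+2).
\]
\item[(b)] If $r$ has age $T$, the probability that some event of $J(r)$ is not settled at $r+t\one$ is at most $2n(n+1)T/(t+1)$.
\end{itemize}
Hence, for a cube of age $T\ge1$ and $t\ge2(L-1)$,
\begin{equation}\label{upper}
 \E S(R,t)\le(2n(n+1)+1)\,\kappa_d\,L^d\log_2q\ \frac{T}{T+t}.
\end{equation}
\end{theorem}

The law has two parts. \emph{Pruning} discards most histories of a region, whatever quantum state enters it. \emph{Freezing} selects a single history where nothing from outside can enter any more.

\subsection{Tiles and cells}

Choose $\epsilon_0,\epsilon_1,\dots$ independently and uniformly from $\{0,1\}^n$, and put $\omega_k=\sum_{l<k}2^l\epsilon_l$. The \emph{tiles} of level $k$ are the sets
\[
 \omega_k+2^kz+\{0,\dots,2^k-1\}^n,\qquad z\in\Z^n .
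\]
Each tile of level $k+1$ is the union of $2^n$ \emph{children} of level $k$. We write $B^-$ and $B^+$ for the bottom and top corners of a tile $B$. All of $B\cap\M$ lies in $J(B^+)$. The shifts $\omega=(\omega_k)$ are part of the initial data, and we hold them fixed until \S\ref{delay}.

Call a tile \emph{regular} if it is a single event, or if it has level $k\ge1$ and $|B^-|\ge2^k$. Children of regular tiles are regular, and a regular tile containing $u$ has side at most $\max(1,|u|)$. Each event $u$ therefore lies in a largest regular tile, its \emph{cell}, and the cells partition $\M$. Let $\hat u$ be the top corner of the cell of $u$. Then
\begin{equation}\label{hat}
 u\le\hat u\le u+|u|\one .
\end{equation}

\begin{lemma}\label{mono}
If $u\le u'$ then $\hat u\le\hat u'$.
\end{lemma}

\begin{proof}
Let the cell $C$ of $u$ have level $k$, and let $B$ be the level-$k$ tile containing $u'$. Then $C^-\le B^-$ and $C^+\le B^+$. The first inequality shows that $B$ is regular, so it lies inside the cell of $u'$. Hence $\hat u=C^+\le B^+\le\hat u'$.
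\end{proof}

It follows that $J(\hat u)$ is a union of cells. It also follows that a link between distinct cells always leads to the cell whose top corner has the greater age, so the cells can be composed without causal loops. We call a finite union of sets $J(\hat u)$ \emph{closed}.

\subsection{Pruning}

\begin{lemma}[cf.\ \cite{DLP}]\label{prune}
Let $\{\I(h)\}$ be an instrument with finitely many outcomes and input dimension $\Delta$. There is a random non-negative vector $\mu$, taking finitely many values, such that $\{\mu(h)\I(h)\}$ is always an instrument, at most $\Delta^2$ entries of $\mu$ are non-zero, and $\E[\mu(h)]\,\I(h)=\I(h)$ for all $h$.
\end{lemma}

\begin{proof}
Put $\mu(h)=0$ where $\I(h)=0$. For the other outcomes let $E_h\ne0$ be the positive operator with $\operatorname{Tr}\I(h)[\varrho]=\operatorname{Tr}E_h\varrho$. The vectors $\mu\ge0$ with $\sum_h\mu(h)E_h=I$ form a polytope, which is bounded, as one sees by taking the trace. It is cut out by at most $\Delta^2$ real linear equations, so each vertex has at most $\Delta^2$ non-zero entries. It contains the vector of ones. Write that vector as a convex combination of vertices, and choose a vertex with the corresponding probability.
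\end{proof}

For a regular tile $B$ and a history $h$ of $B$, let $\I_B(h)$ be the composite map from the links entering $B$ to those leaving it. We define random weights $w_B(h)$ recursively, so that $\{w_B(h)\I_B(h)\}$ is an instrument. For a single event, take the vector supplied by Lemma \ref{prune}. For a larger tile, the family
\[
 \Big(\prod_{B'\text{ child of }B}w_{B'}(h|_{B'})\Big)\,\I_B(h)
\]
is an instrument, since it is the composite of the children's weighted instruments taken in causal order. Apply Lemma \ref{prune} to it with fresh randomness, and put $w_B(h)=\mu(h)\prod_{B'}w_{B'}(h|_{B'})$. Only countably many instruments can arise, and we fix a decomposition of each in advance.

At most $n2^{kd}$ links enter a tile of level $k$. Therefore
\begin{equation}\label{count}
 \log_2\#\{h:\ w_B(h)>0\}\le2n\,2^{kd}\log_2q .
\end{equation}
A history with positive weight in $B$ has positive weight in every smaller tile inside $B$. Moreover, weights of disjoint tiles are independent and composition is multilinear, so induction on the level gives
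\begin{equation}\label{mean}
 \E[w_B(h)]\,\I_B(h)=\I_B(h).
\end{equation}

For a history $h$ of a closed set $V$, define
\begin{equation}
 \widetilde P(h)=P_x(h)\prod_{\text{cells }C\subset V}w_C(h|_C).
\end{equation}
This is the Born probability for the network in which each cell carries its weighted instrument. It has three properties.

\begin{itemize}
\item It is normalized, and its marginal on a closed subset $V'\subset V$ is again $\widetilde P$. Indeed, no link enters $V'$, so the cells outside $V'$ can be composed last and summed out.
\item Disjoint closed sets are independent under $\widetilde P$, because no link joins them.
\item Its mean over the weights is $P_x$, by (\ref{mean}) and the independence of the cells.
\end{itemize}

\subsection{Freezing}\label{freeze}

The \emph{core} of any tile $B$ is
\[
 K(B)=\{u\in B\cap\M:\ J(\hat u)\subset B\}.
\]
By Lemma \ref{mono} it is closed. The cores of the children of $B$ are disjoint subsets of $K(B)$. Working upwards in level, and using fresh randomness for each tile, we draw the outcomes on $K(B)$ from $\widetilde P$, conditioned on those already drawn on the children's cores.

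Given the weights, the outcomes on $K(B)$ have law $\widetilde P$. This is immediate at level zero. If it holds for the children, their cores have been drawn independently and with the correct laws. Since $\widetilde P$ factorizes over these cores, their joint law is correct too, and the conditional draw extends it to $K(B)$.

Both steps for a tile $B$ use only $\omega$, the settings in $B$, and random numbers attached to $B$ and the tiles inside it. We regard them as taking place at the event $B^+$. Let $\lambda$ consist of $\omega$ and all these random numbers. Define $\Omega_p$ to be the set of histories $h$ of $J(p)$ such that, for every tile $B$ with $B^+\in J(p)$,
\begin{itemize}
\item $w_B(h|_B)>0$ if $B$ is regular, and
\item $h$ agrees on $K(B)$ with the outcomes drawn there.
\end{itemize}
Conditions (C1) and (C2) hold by construction.

\subsection{The delay and the Born rule}\label{delay}

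Let $|r|=T$. If $u\le p$ and $|u|\ge0$, then $p_i-u_i\le|p|$ for each $i$. Together with (\ref{hat}), this gives
\[
 J(\hat r)\subset J(r+T\one)\subset\prod_{i=1}^n[\,r_i-nT,\ r_i+T\,].
\]
The box on the right does not depend on $\omega$. Along each axis it has $(n+1)T$ gaps between consecutive integers, and each gap is a boundary of the level-$k$ tiling with probability $2^{-k}$. So, except with probability at most $n(n+1)T2^{-k}$, the box lies in a single level-$k$ tile $B$. In that case $J(\hat r)\subset K(B)$ and $B^+\le r+(2^k-1)\one$. Choosing $k$ with $2^k\le t+1<2^{k+1}$ proves part (b), and with it (C4).

Letting $k\to\infty$, we see that for almost every $\omega$ each $J(\hat r)$ lies in a core; we discard the remaining $\omega$. The draws then define a history $a$ of all of $\M$. Given $\omega$ and the weights, its law on $J(\hat r)$ is $\widetilde P$. Averaging over the weights gives $P_x$. The history drawn has positive weight in every cell, and hence in every regular tile. It therefore belongs to every $\Omega_p$, which proves (C3).

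\subsection{The area law}

Let $R$ have side $L$ and top corner $r$, and choose $k$ with $L\le2^k<2L$. Then $R$ meets at most $2^n$ tiles $B$ of level $k$. Each has $B^+\le r+2(L-1)\one\le p$, where $p=r+t\one$. Since $2^{kd}\le2^dL^d$, part (a) follows if the number of restrictions of members of $\Omega_p$ to $B\cap\M$ has logarithm at most
\begin{equation}\label{goal}
 4n^2(n+1)(n+2)\,2^{kd}\log_2q .
\end{equation}

If $B$ is regular, this follows from (\ref{count}). Otherwise $B\cap\M$ is a union of cells of levels $k'<k$. Those in $K(B)$ have a single history each. We count the others.

Let $C$ be a cell of level $k'$ in $B$ but not in $K(B)$. Its parent tile is not regular, so the parent's bottom corner has coordinate sum below $2^{k'+1}$. Hence
\[
 0\le|C^-|<(n+2)2^{k'},\qquad |C^+|<(2n+2)2^{k'} .
\]
Since $J(C^+)\not\subset B$, there are an event $u\le C^+$ and an index $i$ with $u_i<B^-_i$. Thus
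\[
 0\le C^-_i-B^-_i<C^+_i-u_i\le|C^+|<(2n+2)2^{k'} .
\]
The coordinates of $C^--B^-$ are multiples of $2^{k'}$. There are $n$ choices of $i$, and at most $2n+2$ of $C^-_i$. There are $2^{k-k'}$ choices for each of $d-1$ further coordinates. The bound on $|C^-|$ leaves at most $n+2$ choices for the last one. By (\ref{count}), the cells outside the core together contribute at most
\[
 \sum_{k'<k}n(2n+2)(n+2)\,2^{(k-k')(d-1)}\cdot2n\,2^{k'd}\log_2q ,
\]
which is less than (\ref{goal}). This proves (a).

Finally, $S(R,t)=0$ whenever all of $J(r)$ is settled. Parts (a) and (b), with the inequality $\min\{1,cT/(t+1)\}\le(c+1)T/(T+t)$ for $c>0$, give (\ref{upper}). This completes the proof of Theorem \ref{thm1}. \hfill$\square$

\subsection{Recovering the evolving block}

Part (a) gives a precise sense in which the EBU returns on large scales. Predict the outcomes in $R$ one at a time, being told the true value after each prediction. At each step choose the commonest value among the surviving histories that agree with what has been revealed. Every mistake at least halves their number. Hence at most $\kappa_dL^d\log_2q$ of the $L^{d+1}$ predictions are wrong.

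After a delay comparable to its own size, a region is thus classical history up to a fraction $O(1/L)$ of corrections. This holds however old the universe is and however entangled its state has become.

\section{Limits of crystallization: What must stay open}\label{sec6}

The results of this section use only (C1) and (C3). In particular $\lambda$ may be any variable that is independent of the settings, shared throughout spacetime.

\subsection{The rate is optimal}

\begin{theorem}\label{thm2}
For each $d\ge1$ and $q\ge4$ there is a dynamics for which every CBU has the following properties. For all $L\ge1$, $T\ge n(L-1)+1$ and $t\ge0$, there are a cube $R$ of side $L$ and age $T$, and settings, such that
\begin{equation}\label{lower}
 \E S(R,t)\ge\frac{\gamma}{16\,d!}\,L^d\log_2q\ \frac{T}{T+t}.
\end{equation}
For all $T\ge1$ and $t\ge0$, there are an event $u$ of age $T$, and settings, such that
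\begin{equation}\label{lowertail}
 \Pr(D(u)>t)\ge\frac{T}{18(T+t)} .
\end{equation}
\end{theorem}

\begin{proof}
A link can hold $\nu=\lfloor\log_4q\rfloor\ge\frac14\log_2q$ registers. Each event of age zero creates $\nu$ entangled pairs of registers, and sends their halves along $e_1$ and $e_2$. A later event, according to its setting, either lets registers pass straight through or acts as a station of $\nu$ relays. A row station measures its $e_1$ input, a column station its $e_2$ input, and an intermediate station both. An outcome consists of four bits per relay, read in such a way that every value is a valid answer.

Fix $r$ of age $T$, and put $T'=T-(L-1)$. Then $T'\ge L$ and $T'\ge T/2$. Let
\[
 m=\lfloor2(t+L-1)/T'\rfloor+1,\qquad\text{so that}\qquad m+1\le4(T+t)/T .
\]
For $0\le\ell\le m$, let $R_\ell$ be the cube of side $L$ with top corner $r_\ell=r+\ell T'(e_2-e_1)$.

For each $z\in\Z^n$ with $z\ge0$ and $|z|=L-1$, make the events $r_\ell-z\in R_\ell$ the stations of $\nu$ relays. Let all other events pass registers on. The stations have age $T'$, and they are distinct because $T'\ge L$. Stations $\ell$ and $\ell+1$ receive the two halves from the source $r_\ell-z-T'e_1$. In all we have
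\[
 N=\nu\binom{L-1+d}{d}\ge\frac{L^d\log_2q}{4\,d!}
\]
relays. Give them independent, uniformly random questions.

Put $p_\ell=r_\ell+t\one$. Comparing first coordinates shows that $J(p_\ell)$ can contain a row station only if $\ell T'\le t+L-1$. Comparing second coordinates shows that it can contain a column station only if $(m-\ell)T'\le t+L-1$. Now $mT'>2(t+L-1)$. By (C1), $\Omega_{p_\ell}$ therefore does not depend on the columns if $\ell\le m/2$, nor on the rows if $\ell>m/2$.

For each $\ell$, independently, pick a uniformly random history of $R_\ell$ from those still possible at $p_\ell$, and use it as the answers of the stations in $R_\ell$. This is a strategy of the kind covered by Lemma \ref{relay}. By (C3), all the picks agree with the actual history with conditional probability $2^{-\sum_\ell S(R_\ell,t)}$, and then every relay satisfies (\ref{win}). Hence
\[
 \E\,2^{-\sum_\ell S(R_\ell,t)}\le2^{-\gamma N}.
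\]
Jensen's inequality gives $\sum_\ell\E S(R_\ell,t)\ge\gamma N$. So $\E S(R_\ell,t)\ge\gamma N/(m+1)$ for some $\ell$ and some choice of questions, which is (\ref{lower}).

For $L=1$ the same strategy succeeds whenever every station has delay at most $t$. By Lemma \ref{relay} it fails with probability at least $1/9$. Here $m+1\le2(T+t)/T$, and (\ref{lowertail}) follows.
\end{proof}

Theorems \ref{thm1} and \ref{thm2} together establish (\ref{law}). They also show that single events and information behave differently. In the worst case an individual outcome must wait for a time comparable to its age, while the information per event left open in a large region can always be made small.

\subsection{The patches cannot be isolated}

In the proof above, one open station per relay is enough, and it could be isolated from all the others. We now protect the relay with an error-correcting code, so that isolated open patches are of no use. Call a set of events \emph{$\rho$-connected} if any two of its members are joined within it by steps of length at most $\rho$ in the maximum norm.

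\begin{theorem}\label{thm3}
For $d=3$ there are a dynamics and constants $T_0$ and $\rho$ with the following property. For every CBU there is a choice of settings such that, with probability one and for every $t$, the set
\[
 \{u:\ |u|\le T_0,\ D(u)>t\}
\]
contains $\rho$-connected subsets of arbitrarily large size.
\end{theorem}

The bound on the age matters. Without it one could enlarge a patch simply by copying an open outcome many times.

We use the triangular colour codes on the hexagonal lattice \cite{BM,LAR}. For each odd $W\ge3$ they provide a set $Q\subset\Z^2$ and a family of subsets, called faces, with these properties:
\begin{itemize}
\item[(Q1)] $Q$ has $(3W^2+1)/4$ points, an odd number. Each face has four or six points, and diameter bounded independently of $W$. Any two faces share an even number of points. The faces can be given three colours so that faces of the same colour are disjoint.
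\item[(Q2)] A subset of $Q$ of odd size that meets every face in an even number of points has at least $W$ points.
\end{itemize}
Property (Q2) expresses the fact that the code has distance $W$.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{The test.} Take one relay for each $v\in Q$, with stations at the places $(v,\ell)\in\Z^3$, $0\le\ell\le m$. All the relays receive the same row $i$ and the same column $j$. Before the stations act, we make one further set of measurements. For each $1\le\ell\le m$ and each face $f$, take the pairs joining stations $\ell-1$ and $\ell$ in the relays $v\in f$. On the halves bound for station $\ell$, measure projectively the observables
\[
 F_f(g)=\bigotimes_{v\in f}\sigma_g,\qquad g\in G .
\]
Since faces have even sizes and even overlaps, $F_f(g)F_f(g')=F_f(g+g')$, and all these observables commute. The outcome is a linear function $s_{\ell,f}:G\to\F_2$.

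The test fits into a bounded time. It has five stages: the creation of the pairs, one stage for each colour of face, and the stations. Represent the place $y\in\Z^3$ at stage $k=0,\dots,4$ by the event
\[
 (y_1,y_2,y_3,-y_1-y_2-y_3)+kc\one .
\]
A face measurement is made at $(v_f,\ell)$, for a chosen $v_f\in f$. Between stages each register moves a bounded distance, so for a large enough constant $c$ it can travel along a path of $4c$ links. Each link is used by a bounded number of registers. Thus one value of $q$, one finite menu of settings, and $T_0=16c$ serve for all $W$ and $m$. Call the events at which the face and station outcomes are obtained \emph{readouts}.

\medskip\noindent
\emph{Its predictions.} The pairs are initially fixed by $F_f(g)\otimes F_f(g)$, which commutes with the face measurements. So afterwards both sets of halves have the value $s_{\ell,f}(g)$ for $F_f(g)$. At each station $\ell$, the product over $v\in f$ of the measured observables is built from these operators. Hence, with certainty, for all $f$, $i'$, $j'$ and $1\le\ell<m$,
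\begin{equation}\label{checks}
\begin{aligned}
 \sum_{v\in f}\alpha_v(j')&=s_{1,f}(g_{ij'}),\qquad
 \sum_{v\in f}\beta_v(i')=s_{m,f}(g_{i'j}),\\
 \sum_{v\in f}b_{\ell,v}&=s_{\ell,f}+s_{\ell+1,f}.
\end{aligned}
\end{equation}
We call these equations \emph{checks}. The operator $\bigotimes_{v\in Q}M_{ij}$ commutes with every $F_f(g)$, because faces have even size. The first argument in Lemma \ref{relay} therefore applies to the product of all the relays, and gives
\begin{equation}\label{logical}
 \sum_{v\in Q}\Big[\alpha_v(j)+\beta_v(i)+\sum_{\ell=1}^{m-1}b_{\ell,v}(g_{ij})\Big]=0 .
\end{equation}

Let $\rho$ be a constant such that any two readouts in the same check are within distance $\rho$. Fix $t\le W$. Call a readout \emph{open} if its delay exceeds $t$, and call a $\rho$-connected component of the open readouts a \emph{cluster}. Each check involves at most one cluster. We claim that, if $m$ is large enough in terms of $W$, then for almost every $\lambda$ at least one of the nine pairs $(i,j)$ produces a cluster with at least $W$ members.

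\medskip\noindent
\emph{Filling in small clusters.} Define values $a^*$ at the readouts as follows. A readout that is not open keeps its settled value. On a cluster with fewer than $W$ members, take the first assignment, in some fixed order, that satisfies all the checks involving that cluster, given the settled values around it. If the cluster is larger, or there is no such assignment, use a default value.

The value $a^*_u$ is determined by the settings, the open or settled status, and the settled values of the readouts within distance $\rho W$ of $u$. By (C1) it depends only on $\lambda$ and the settings in $J(u+\tau\one)$, where $\tau=(1+\rho)W$. Take $m>2(\tau+\operatorname{diam}Q)$, with the diameter measured in the $\ell^1$ norm. Comparing third coordinates shows that this past contains no column station when $u$ is a station with $\ell\le m/2$. Comparing fourth coordinates shows that it contains no row station when $\ell>m/2$.

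Now sum the values $a^*$ over $v\in Q$ at each $\ell$. The sums are valid answers for a single relay, since $|Q|$ is odd. For fixed $\lambda$, those in the first half depend only on $i$, and those in the second half only on $j$. By Lemma \ref{relay}, $a^*$ violates (\ref{logical}) for some pair $(i,j)$.

Suppose that for this pair every cluster has fewer than $W$ members. By (C3), outside a null set of $\lambda$ the actual history $a$ satisfies (\ref{checks}) and (\ref{logical}), and agrees with the settled values. It supplies a valid assignment on each cluster, so no default is used. For a cluster $U$, let $\delta$ be the difference between $a$ and $a^*$ on $U$, extended by zero. The checks are linear, and each involves at most one cluster, so $\delta$ satisfies them all.

Let $\Gamma\subset Q$ be the set of $v$ at which the bracket in (\ref{logical}), evaluated on $\delta$, equals 1. Add up the checks of one face along the whole relay, at $g=g_{ij}$. The terms $s_{\ell,f}(g_{ij})$ cancel in pairs, so $\Gamma$ meets every face evenly. Also $|\Gamma|\le|U|<W$. By (Q2), $|\Gamma|$ is even. Changing $a$ to $a^*$ on $U$ thus leaves the left side of (\ref{logical}) unchanged. This holds for every cluster, so $a^*$ satisfies (\ref{logical}). The contradiction proves the claim.

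\medskip\noindent
\emph{All sizes at once.} Run one test for each odd $W\ge3$. Place the tests so far apart that the sets $J(u+\tau\one)$ used for one test contain no readout of another, and give them independent, uniformly random questions. Fix $t$ and condition on $\lambda$. The tests with $W\ge t$ then produce a cluster of at least $W$ members independently, each with probability at least $1/9$. By the Borel--Cantelli lemma, infinitely many of them do so. This holds almost surely for all $t$ together. By Fubini's theorem, almost every fixed choice of the questions has the property stated.
\end{proof}

The process of \S\ref{sec5} shows what the open set can look like instead. By \S\ref{delay}, events of age at most $T$ that are still open after a long delay $t$ lie within distance $O(T)$ of the boundaries of tiles of side about $t$. In the metaphor of \cite{ER}, they resemble the grain boundaries of a polycrystal. For $d=1$ such boundaries are isolated patches. Theorem \ref{thm3} shows that for $d=3$ no other law can always reduce them to patches of bounded size. We have not settled the case $d=2$.

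\section{Overall: A crystallizing past, and its price}\label{sec7}

A past that becomes definite point by point, with no influence from outside the light cone and no condition at the end of time, can agree exactly with quantum theory. After a delay comparable to its size, a region retains open information proportional only to its boundary area. Once the delay exceeds the age of the region, the bound on the mean open information falls in inverse proportion to the delay. Both statements are optimal up to constant factors.

The price is that an outcome may remain indefinite long after it has been recorded, and that in three dimensions the indefinite outcomes can be forced to form extended clusters. One can avoid these conclusions by giving up (C1), as collapse models do. Within (C1) and the Born rule one cannot.

Our results concern a fixed lattice with an unentangled initial surface. The construction is not Lorentz invariant, and it does not treat the crystallization of the geometry itself, which is part of the programme of \cite{Ell06,ER}. Equation (\ref{law}) is a benchmark for local theories that attempt this.

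\end{document}
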